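\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,algorithm,algorithmic,fullpage}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\adj}{^{\mathsf H}}
\newcommand{\op}{_{\mathrm{op}}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\def\bPhi{\mathbf{\Phi}}
\def\A{\mathbf{A}}\def\B{\mathbf{B}}\def\D{\mathbf{D}}\def\E{\mathbf{E}}
\def\F{\mathbf{F}}\def\G{\mathbf{G}}\def\I{\mathbf{I}}\def\M{\mathbf{M}}
\def\PP{\mathbf{P}}\def\Q{\mathbf{Q}}\def\T{\mathbf{T}}\def\X{\mathbf{X}}
\def\Y{\mathbf{Y}}\def\Z{\mathbf{Z}}
\def\ba{\mathbf{a}}\def\bb{\mathbf{b}}\def\e{\mathbf{e}}\def\f{\mathbf{f}}
\def\g{\mathbf{g}}\def\h{\mathbf{h}}\def\m{\mathbf{m}}\def\n{\mathbf{n}}
\def\p{\mathbf{p}}\def\q{\mathbf{q}}\def\br{\mathbf{r}}\def\bu{\mathbf{u}}
\def\bv{\mathbf{v}}\def\w{\mathbf{w}}\def\x{\mathbf{x}}\def\y{\mathbf{y}}
\def\z{\mathbf{z}}
\def\uhat{\widehat{\bu}}\def\Xt{\widetilde{\X}}
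\def\cR{\mathcal{R}}\def\cS{\mathcal{S}}\def\cZ{\mathcal{Z}}

\newtheorem{THEO}{Theorem}
\newtheorem{LEMM}{Lemma}
\newtheorem{DEFI}{Definition}
\newtheorem{PROP}{Proposition}
\newtheorem{CORO}{Corollary}
\newcommand{\qed}{\hfill$\Box$\par\medskip}

\begin{document}

\title{\bf Blind Demixing at the Optimal Sampling Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A receiver records $L$ samples of a sum of $s$ convolutions, each between an unknown $K$-tap channel and a randomly encoded, unknown message of length $N$. Existing nonconvex methods provably separate these signals only when $L$ grows quadratically in $s$. Semidefinite programming achieves linear growth, with a polylogarithmic overhead. We introduce FLattened Iterative Projections (FLIP), a projected gradient method that converges geometrically from zero as soon as $L\gtrsim K(s+\log K)+\mu^2sN$, where $\mu$ measures the peak of the average channel spectrum. Each term of this bound is necessary in general for stable recovery. For random channels and $s\ge\log L$, the bound is a constant multiple of the number of unknowns. The guarantee does not depend on the relative powers of the users, and arbitrary noise is amplified by at most an absolute constant.
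\end{abstract}

\section{Introduction}

\subsection{Signal recovery from a sum of convolutions}

When many transmitters share a channel without sending pilots, the receiver must equalize and separate their signals at the same time. This problem is known as joint blind deconvolution and demixing, or {\em blind demixing}~\cite{LS17,JKS,LS19,DS}. In its standard form, user $i$ encodes a message $\x_i^\star\in\CC^N$ with a known matrix $\A_i\in\CC^{L\times N}$ of independent standard complex Gaussian entries. The codeword passes through an unknown channel $\bu_i^\star\in\CC^K$. In the frequency domain, the receiver sees
\begin{equation}
\z=\sum_{i=1}^s(\B_i\bu_i^\star)\odot\overline{\A_i\x_i^\star}+\e ,
\label{eq:meas}
\end{equation}
where $\odot$ is the entrywise product, $\e$ is noise, and each $\B_i\in\CC^{L\times K}$ is a known matrix with orthonormal columns. In the {\em Fourier case}, which models channels with $K$ taps, every $\B_i$ consists of the first $K$ columns of the unitary DFT matrix. The task is to recover the tuple $\X^\star$ of rank-one matrices $\X_i^\star=\bu_i^\star(\x_i^\star)\adj$.

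There are $s(K+N-1)$ unknowns, and in experiments nonconvex methods succeed when $L$ grows linearly in $s$~\cite{LS19}. Their guarantees, however, require $L$ to grow like $s^2$~\cite{LS19,DS}. No efficient method, convex or not, has been shown to work at a constant multiple of the number of unknowns. Three difficulties stand in the way.

\begin{enumerate}
\item (Interference) The signals of two users can have correlation of order $\sqrt{(K+N)/L}$. Summing this bound over the other $s-1$ users leads to the requirement $L\gtrsim s^2(K+N)$.

\item (Peaky spectra) The measurements do not preserve the norms of all rank-one matrices. A unit-norm rank-one matrix aligned with one frequency produces a sample of size about $\sqrt{KN/L}$, which is large in the regime of interest.

\item (Unequal powers) A weak user is hidden by the interference from the strong ones. A spectral initialization performed once therefore needs more samples as the ratio $\kappa$ between the largest and smallest user amplitudes grows.
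\end{enumerate}

We resolve all three with an algorithm called {\em FLattened Iterative Projections} (FLIP); see Algorithm~\ref{alg:flip}. Absorb the amplitudes into the messages, so that $\norm{\bu_i^\star}=1$, and set
\begin{equation}
\mu^2=\frac Ls\,\max_{l}\sum_{i=1}^s|(\B_i\bu_i^\star)_l|^2 .
\label{eq:mu}
\end{equation}
This never exceeds the usual coherence $\mu_h^2=L\max_{i,l}|(\B_i\bu_i^\star)_l|^2$. The next statement is a special case of the results in Section~\ref{sec:main}.

\begin{THEO}[Blind demixing]
\label{thm:vanilla}
There are absolute constants $C_0,C,c>0$ with the following property. Fix $\X^\star$ in the Fourier case, and let
\begin{equation}
L\ge C_0\big(K(s+\log K)+\mu^2sN\big).
\label{eq:rate}
\end{equation}
With probability at least $1-2e^{-cL/K}$, for every noise vector $\e$ and every input bound $\nu\ge\norm{\e}$, the iterates of FLIP satisfy
\[
\norm{\X^{k}-\X^\star}\le 2^{-k}\norm{\X^\star}+C\nu\qquad\text{for all }k\ge0 .
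\]
\end{THEO}

FLIP builds on the SPIN algorithm of Hegde and Baraniuk~\cite{HB}. Their idea is to compute one residual, use it to form a proxy for every component, and project each proxy onto its own manifold. Convergence then follows from incoherence and restricted isometry on the secants of the manifolds. Because of the second difficulty above, these hypotheses fail for (\ref{eq:meas}), and we make two changes. Each projection is penalized for placing channel energy on frequencies where the residual is large, and the channel estimates are then flattened jointly.

\subsection{Prior Work}

Ahmed, Recht and Romberg~\cite{ARR} solved the case $s=1$ by nuclear norm minimization. Nonconvex methods for that case followed in~\cite{LLSW,MWCC}. Ling and Strohmer~\cite{LS17} extended the convex approach to $s$ users, and Jung, Krahmer and St\"oger~\cite{JKS} made its dependence on $s$ linear. Their bound is the best we know of for any efficient method. In the Fourier case the guarantees compare as follows.

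\begin{center}
\begin{tabular}{lll}
\hline
Method & Type & Sufficient $L$, up to a constant\\
\hline
Nuclear norm~\cite{LS17} & convex & $s^2(K+\mu_h^2N)\,\mathrm{polylog}\,L$\\
Nuclear norm~\cite{JKS} & convex & $s(K\log K+\mu_h^2N)\log^3L$\\
Regularized gradient descent~\cite{LS19} & nonconvex & $s^2\mu_h^2(K+N)\,\mathrm{poly}(\kappa,\log L)$\\
Wirtinger flow, $K=N$~\cite{DS} & nonconvex & $s^2\mu_h^2K\,\mathrm{poly}(\kappa,\log L)$\\
FLIP & nonconvex & $K(s+\log K)+\mu^2sN$\\
\hline
\end{tabular}
\end{center}

The convex results use variants of $\mu_h$ that are at least as large as the one above. Their noise bounds also contain factors that grow with the dimensions; see~\cite{KS} for the geometric origin of such factors. Strohmer and Wei~\cite{SW} demix low-rank matrices by hard thresholding under a joint restricted isometry property. That property holds for dense Gaussian measurements but not for (\ref{eq:meas}). A related model with modulated inputs is studied in~\cite{HA}.

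Several of our tools come from earlier work. Spectral flatness is enforced one channel at a time in~\cite{LLJB,LLSW,LS19}, and the splitting of the error into a fixed subspace and a flat remainder appears in~\cite{LLSW}. Our flattening step is the relaxation method of Agmon~\cite{Agmon} and Motzkin and Schoenberg~\cite{MS}. We use Gaussian decoupling as in~\cite{KMR}, a comparison modeled on the Chevet--Gordon inequality~\cite{Gordon}, and a moment argument in the style of Haagerup and Thorbj{\o}rnsen~\cite{HT} and Buchholz~\cite{Buchholz}. The new ingredients are the residual penalty, the joint flatness constraint, and the isometry inequality (\ref{eq:U}) that connects them.

\subsection{Setup}

Vectors and matrices are in boldface, and $\adj$ denotes the conjugate transpose. A symbol without its user index denotes a tuple, as in $\X=(\X_1,\dots,\X_s)$. The inner product $\ip{\cdot}{\cdot}$ is the {\em real part} of the Euclidean one. The norm $\norm{\cdot}$ is the Euclidean (Frobenius) norm of a vector, matrix or tuple, and $\norm{\cdot}\op$ is the operator norm. We write $\D_\br=\mathrm{diag}(\br)$. The letters $C,c$ denote positive absolute constants that may change from line to line.

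Let $\bb_{il}\adj$ and $\ba_{il}\adj$ be the rows of $\B_i$ and $\A_i$. Then (\ref{eq:meas}) reads $\z=\bPhi\X^\star+\e$, where
\[
(\bPhi\X)_l=\sum_i\bb_{il}\adj\X_i\ba_{il},\qquad(\bPhi\adj\br)_i=\B_i\adj\D_\br\A_i .
\]
Note that $\EE\norm{\bPhi\X}^2=\norm{\X}^2$. We allow general $\B_i$ and put $\beta=\max_{i,l}\norm{\bb_{il}}^2$. In the Fourier case $\beta=K/L$.

A user may be silent, in which case $\bu_i^\star$ and $\x_i^\star$ are zero. For each $i$, fix a unit vector $\bv_i$ of which $\x_i^\star$ is a multiple, and let $\PP_i=\I-\bv_i\bv_i\adj$. These objects appear only in the analysis. Finally, we fix the parameters
\begin{equation}
\eta=10^{-4},\qquad \Gamma^2=32N/\eta,\qquad\gamma=8\Gamma^2,\qquad\lambda=\eta^2/\Gamma^2 .
\label{eq:params}
\end{equation}

\section{Geometric Assumptions}
\label{sec:geom}

The analysis uses an incoherence condition on the channels, an isometry condition on $\bPhi$, and a pair of projection operators. We describe them in turn.

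\subsection{Spectral incoherence}

\begin{DEFI}
The {\em load} of a tuple of channels $\bu$ is $\Lambda(\bu)=\max_l\sum_i|\bb_{il}\adj\bu_i|^2$. The tuple is {\em flat} if $\Lambda(\bu)\le4\lambda$ and $\norm{\bu_i}\le1$ for all $i$.
\end{DEFI}

We will assume that $\Lambda(\bu^\star)\le\lambda$. Since $\Lambda(\bu^\star)=\mu^2s/L$, this is the requirement $L\gtrsim\mu^2sN$.

\begin{DEFI}
A tuple $\E$ is a {\em flat secant of size} $\psi$ if it can be written as
\[
\E_i=\h_i\bv_i\adj+\bu_i\y_i\adj,\qquad\text{with $\bu$ flat},\quad\bv_i\adj\y_i=0,\quad\psi=\norm{\h}^2+\norm{\y}^2 .
\]
\end{DEFI}

If $\X_i=\bu_i\x_i\adj$ with $\bu$ flat, then $\E=\X^\star-\X$ is a flat secant of size
\begin{equation}
\psi(\bu,\x)=\sum_i\big(\norm{\E_i\bv_i}^2+\norm{\PP_i\x_i}^2\big).
\label{eq:psi}
\end{equation}
No flatness is required of the vectors $\h_i$. We measure the spectral overlap between a vector $\br\in\CC^L$ and a tuple of channels or matrices by
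\[
\Omega(\br,\bu)=\sum_i\norm{\D_\br\B_i\bu_i}^2,\qquad\omega(\br,\Z)=\sum_i\norm{\D_\br\B_i\Z_i\PP_i}.
\]
The function $\omega$ is a seminorm in each argument.

\begin{LEMM}
\label{lem:basic}
For all $\br$ and $\bu$ we have $\Omega(\br,\bu)\le\Lambda(\bu)\norm{\br}^2$. If $\E$ is a flat secant of size $\psi$, then $\norm{\E}^2\le\psi$ and $\omega(\br,\E)\le2\sqrt{\lambda\psi}\,\norm{\br}$.
\end{LEMM}
{\em Proof.} The first claim holds because $\Omega(\br,\bu)=\sum_l|r_l|^2\sum_i|\bb_{il}\adj\bu_i|^2$. Next, $\norm{\E_i}^2=\norm{\h_i}^2+\norm{\bu_i}^2\norm{\y_i}^2$. Finally, $\omega(\br,\E)=\sum_i\norm{\D_\br\B_i\bu_i}\norm{\y_i}\le\Omega(\br,\bu)^{1/2}\norm{\y}$. \qed

\subsection{Restricted isometry}

Let $\cZ$ be the set of tuples $\Z$ such that every $\Z_i\PP_i$ has rank at most two.

\begin{DEFI}
The operator $\bPhi$ has the {\em penalized restricted isometry property} (penalized RIP) if
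\begin{eqnarray}
\ip{\br}{\bPhi\Z}&\le&(1+\eta)\norm{\br}\norm{\Z}+\Gamma\,\omega(\br,\Z)\quad\text{for all }\br\in\CC^L,\ \Z\in\cZ,\label{eq:U}\\
\norm{\bPhi\E}^2&\ge&\norm{\E}^2-\eta\psi\quad\text{for every flat secant $\E$ of size $\psi$}.\label{eq:L}
\end{eqnarray}
\end{DEFI}

Both conditions treat all $s$ users at once, so no sum over pairs of users arises. Condition (\ref{eq:U}) allows $\bPhi$ to expand peaky matrices, but bounds the excess by an overlap that the algorithm can penalize. Taking the supremum over unit vectors $\br$ in (\ref{eq:U}), and using Lemma~\ref{lem:basic} with $\Gamma\sqrt\lambda=\eta$, gives
\begin{equation}
\norm{\bPhi\E}\le(1+3\eta)\sqrt\psi
\label{eq:upper}
\end{equation}
for every flat secant of size $\psi$.

\subsection{Projections onto manifolds}

Given a matrix $\Xt_i$ and a residual $\br$, the {\em penalized projection} onto the rank-one manifold minimizes
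\begin{equation}
\norm{\Xt_i-\bu_i\x_i\adj}^2+\gamma\norm{\D_\br\B_i\bu_i}^2\qquad\text{over }\norm{\bu_i}\in\{0,1\},\ \x_i\in\CC^N .
\label{eq:proj}
\end{equation}
For fixed $\bu_i$, an optimal choice is $\x_i=\Xt_i\adj\bu_i$. It remains to maximize
\begin{equation}
\bu_i\adj\big(\Xt_i\Xt_i\adj-\gamma\B_i\adj\D_\br\adj\D_\br\B_i\big)\bu_i ,
\label{eq:eig}
\end{equation}
which is a $K\times K$ Hermitian eigenproblem. We only need to solve it to an additive tolerance.

The second operator makes a tuple $\bu$ flat. Given positive weights $d_i$, let $\norm{\bu}_d^2=\sum_id_i\norm{\bu_i}^2$. The procedure $\mathrm{Flatten}(\bu,d)$ looks for a frequency $l$ at which $\w=(\bb_{il}\adj\bu_i)_{i\le s}$ satisfies $\norm{\w}^2>4\lambda$, and updates
\begin{equation}
\bu_i\leftarrow\bu_i-\frac{t\,w_i}{d_i}\,\bb_{il}\quad\text{for all }i,\qquad
t=\frac{\norm{\w}(\norm{\w}-\sqrt\lambda)}{\sum_j|w_j|^2\norm{\bb_{jl}}^2/d_j}.
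\label{eq:relax}
\end{equation}
It repeats this step until no such frequency remains, and then divides each $\bu_i$ by $\max\{1,\norm{\bu_i}\}$.

\begin{LEMM}[Flattening]
\label{lem:flat}
Suppose that $d_i\ge\theta>0$ and $\norm{\bu_i^\circ}\le1$ for all $i$, and that $\Lambda(\bu^\circ)\le\lambda$. Then $\mathrm{Flatten}(\bu,d)$ stops after at most $\beta\norm{\bu-\bu^\circ}_d^2/(\lambda\theta)$ updates. Its output $\bu^+$ is flat, and $\norm{\bu^+-\bu^\circ}_d\le\norm{\bu-\bu^\circ}_d$.
\end{LEMM}
{\em Proof.} The update (\ref{eq:relax}) is the projection, in the norm $\norm{\cdot}_d$, onto the half-space
\[
\Big\{\bu':\ \sum_i\ip{w_i\bb_{il}}{\bu_i'}\le\sqrt\lambda\,\norm{\w}\Big\}.
\]
This half-space contains $\bu^\circ$, by the Cauchy--Schwarz inequality. So the update lowers the squared distance to $\bu^\circ$ by at least the squared length of the step, which is
\[
\frac{\norm{\w}^2(\norm{\w}-\sqrt\lambda)^2}{\sum_j|w_j|^2\norm{\bb_{jl}}^2/d_j}\ge\frac{\lambda\theta}{\beta}.
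\]
The final rescaling projects each $\bu_i$ onto the unit ball. It increases neither the load nor the distance to $\bu^\circ$. \qed

\section{The FLIP Algorithm}
\label{sec:main}

FLIP is given in Algorithm~\ref{alg:flip}. It starts from zero, uses all the samples in every iteration, and needs no knowledge of $\mu$ or of the powers of the users. We exclude the trivial input $\z=\mathbf0$, $\nu=0$, so that $\theta_k>0$.

\begin{algorithm}[t]
\caption{FLattened Iterative Projections (FLIP)\label{alg:flip}}
\begin{algorithmic}
\STATE Inputs: matrices $\A_i,\B_i$, samples $\z$, noise parameter $\nu\ge0$
\STATE Initialize: $\bu^0=\mathbf0$, $\x^0=\mathbf0$, $\X^0=\mathbf0$
\FOR{$k=0,1,2,\dots$}
\STATE $\br\leftarrow\z-\bPhi\X^k$,\quad $\theta_k\leftarrow\beta(4^{-k}\norm{\z}^2+\nu^2)$\hfill\COMMENT{residual and tolerance}
\FOR{$i=1,\dots,s$}
\STATE $\Xt_i\leftarrow\X_i^k+\B_i\adj\D_\br\A_i$\hfill\COMMENT{proxy}
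\STATE $\uhat_i\leftarrow$ a unit or zero vector that maximizes (\ref{eq:eig}) to within $\theta_k$\hfill\COMMENT{projection}
\STATE $\x_i^{k+1}\leftarrow\Xt_i\adj\uhat_i$,\quad $d_i\leftarrow\norm{\x_i^{k+1}}^2+\theta_k$
\ENDFOR
\STATE $\bu^{k+1}\leftarrow\mathrm{Flatten}(\uhat,d)$\hfill\COMMENT{flattening}
\STATE $\X_i^{k+1}\leftarrow\bu_i^{k+1}(\x_i^{k+1})\adj$ for all $i$
\ENDFOR
\end{algorithmic}
\end{algorithm}

To cover worst-case and random noise together, split the noise in any way as $\e=\e_0+\e_1$, and put
\begin{equation}
\Xi=\sum_i\Big(\norm{\B_i\adj\D_{\e_1}\A_i}\op^2+N\norm{\D_{\e_1}\B_i}\op^2\Big)+s\beta\big(\norm{\e_1}^2+\nu^2\big).
\label{eq:Xi}
\end{equation}
The splitting is not known to the algorithm.

\begin{THEO}[Main result]
\label{thm:main}
Suppose that $\bPhi$ has the penalized RIP, that $\Lambda(\bu^\star)\le\lambda$, and that $s\beta\le\eta$. Then for every splitting of the noise and every $k\ge0$,
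\begin{equation}
\norm{\X^k-\X^\star}\le2^{-k}\norm{\X^\star}+10\norm{\e_0}+C\sqrt\Xi .
\label{eq:main}
\end{equation}
If $\nu\ge\norm{\e}$, then every call to $\mathrm{Flatten}$ makes at most $CN$ updates.
\end{THEO}

\begin{THEO}[Random encoders]
\label{thm:rip}
There are absolute constants $c_0,c>0$ such that the following holds for all fixed $\B_i$ and $\bv_i$. If $\beta(s+\log K)\le c_0$, then $\bPhi$ has the penalized RIP with probability at least $1-2e^{-c/\beta}$.
\end{THEO}

Three consequences follow. First, in the Fourier case, (\ref{eq:rate}) with a large enough $C_0$ gives $\beta(s+\log K)\le\min\{c_0,\eta\}$ and $\Lambda(\bu^\star)\le\lambda$. Taking $\e_1=\mathbf0$ gives $\Xi\le\nu^2$, and Theorem~\ref{thm:vanilla} follows. The same argument covers general $\B_i$, with $\beta L(s+\log K)$ in place of $K(s+\log K)$ and failure probability $2e^{-c/\beta}$.

Second, the penalized RIP involves the signal only through the message directions $\bv_i$. A single event therefore covers all channels of load at most $\lambda$, all powers, and all noise vectors, even if these are chosen after the encoders are drawn.

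Third, in the Fourier case a proxy costs $N$ fast Fourier transforms, and an update (\ref{eq:relax}) costs $s$ of them. The penalty matrix in (\ref{eq:eig}) is Toeplitz and costs one more. So when $\nu\ge\norm{\e}$, an iteration takes $O(sNL\log L+sK^2N)$ arithmetic operations and $s$ eigenproblems of size $K\times K$. Without noise, $\lceil\log_2(1/\varepsilon)\rceil$ iterations with $\nu=0$ give relative error $\varepsilon$.

\section{Analysis}
\label{sec:analysis}

\subsection{Convergence}

As in~\cite{HB}, the proof compares each projection with the true component and derives a linear recurrence. Let $\psi_k=\psi(\bu^k,\x^k)$ be as in (\ref{eq:psi}), so that $\psi_0=\norm{\X^\star}^2$.

\begin{LEMM}
\label{lem:iter}
Under the hypotheses of Theorem~\ref{thm:main}, suppose that $\bu^k$ is flat. Then iteration $k$ terminates, $\bu^{k+1}$ is flat, and
\begin{equation}
\psi_{k+1}\le\tfrac17\psi_k+81\norm{\e_0}^2+22s\theta_k+C\Xi .
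\label{eq:iter}
\end{equation}
\end{LEMM}
{\em Proof.} Write $\x^+=\x^{k+1}$ and $\theta=\theta_k$, and define
\[
\E=\X^\star-\X^k,\qquad\F_i=\uhat_i(\x_i^+)\adj-\X_i^\star,\qquad\q=\bPhi\E+\e_0,\qquad\Delta=\psi_k+\norm{\e_0}^2 .
\]
Thus $\E$ is a flat secant of size $\psi_k$, $\F$ is the error before flattening, and $\br=\q+\e_1$. By (\ref{eq:upper}), $\norm{\q}^2\le3\Delta$. Either $\uhat_i$ is a unit vector or both $\uhat_i$ and $\x_i^+$ vanish, so
\begin{equation}
\F_i\PP_i=\uhat_i(\PP_i\x_i^+)\adj,\qquad\norm{\PP_i\x_i^+}\le\norm{\F_i}.
\label{eq:FP}
\end{equation}

{\em The projection step.} Compare the values of (\ref{eq:proj}) at $(\uhat_i,\x_i^+)$ and at $(\bu_i^\star,\x_i^\star)$, and sum over $i$. Since $\Xt-\X^\star=\bPhi\adj\br-\E$, expanding the square gives
\begin{equation}
\norm{\F}^2+\gamma\Omega(\br,\uhat)\le
\underbrace{2\ip{\bPhi\adj\q-\E}{\F}}_{\mathbb T_1}
+\underbrace{2\ip{\bPhi\adj\e_1}{\F}+\gamma\Omega(\br,\bu^\star)}_{\mathbb T_2}+s\theta .
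\label{eq:basic}
\end{equation}

To bound $\mathbb T_1$, apply (\ref{eq:U}) to $\q$ and $\Z=\E+\F/4$, which lies in $\cZ$ by (\ref{eq:FP}). Using $2(1+\eta)\norm{\q}\norm{\Z}\le(1+3\eta)\norm{\q}^2+\norm{\Z}^2$, we get
\[
2\ip{\q}{\bPhi\E}+\tfrac12\ip{\q}{\bPhi\F}\le(1+3\eta)\norm{\q}^2+\norm{\E}^2+\tfrac12\ip{\E}{\F}+\tfrac1{16}\norm{\F}^2+2\Gamma\omega(\q,\E)+\tfrac12\Gamma\omega(\q,\F).
\]
Substitute $2\ip{\q}{\bPhi\E}=\norm{\q}^2+\norm{\bPhi\E}^2-\norm{\e_0}^2$ and use (\ref{eq:L}). This yields
\[
\tfrac14\mathbb T_1\le3\eta\norm{\q}^2+\eta\psi_k+2\Gamma\omega(\q,\E)+\norm{\e_0}^2+\tfrac1{16}\norm{\F}^2+\tfrac12\Gamma\omega(\q,\F).
\]
By Lemma~\ref{lem:basic}, $2\Gamma\omega(\q,\E)\le4\eta\norm{\q}\sqrt{\psi_k}\le7\eta\Delta$. So the first three terms on the right add up to at most $17\eta\Delta$. By (\ref{eq:FP}), $\omega(\q,\F)\le\Omega(\q,\uhat)^{1/2}\norm{\F}$, and hence
\[
2\Gamma\omega(\q,\F)\le\tfrac14\norm{\F}^2+4\Gamma^2\Omega(\q,\uhat)\le\tfrac14\norm{\F}^2+\gamma\Omega(\br,\uhat)+\gamma\Omega(\e_1,\uhat).
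\]
Since $\gamma$ is a constant multiple of $N$, we have $\gamma\Omega(\e_1,\bu)\le C\Xi$ whenever all $\norm{\bu_i}\le1$. Therefore
\begin{equation}
\mathbb T_1\le68\eta\Delta+4\norm{\e_0}^2+\tfrac12\norm{\F}^2+\gamma\Omega(\br,\uhat)+C\Xi .
\label{eq:T1}
\end{equation}

To bound $\mathbb T_2$, note that each $\F_i$ has rank at most two, so
\[
2\ip{\bPhi\adj\e_1}{\F}\le2\sqrt{2\Xi}\,\norm{\F}\le\tfrac14\norm{\F}^2+8\Xi .
\]
Also, by Lemma~\ref{lem:basic} and $\gamma\lambda=8\eta^2$,
\[
\gamma\Omega(\br,\bu^\star)\le2\gamma\lambda\norm{\q}^2+2\gamma\Omega(\e_1,\bu^\star)\le\eta\Delta+C\Xi .
\]
Insert these two bounds and (\ref{eq:T1}) into (\ref{eq:basic}). The term $\gamma\Omega(\br,\uhat)$ cancels, which is the purpose of the penalty. What remains is
\begin{equation}
\norm{\F}^2\le276\eta\Delta+16\norm{\e_0}^2+4s\theta+C\Xi .
\label{eq:F}
\end{equation}

{\em The flattening step.} Let $\Q_i=\bu_i^\star(\bu_i^\star)\adj$ and $\bu_i^\circ=\Q_i\uhat_i$. Each $\bu_i^\circ$ equals $\bu_i^\star$ times a scalar of modulus at most one, so $\bu^\circ$ satisfies the hypotheses of Lemma~\ref{lem:flat}. Since $\Q_i\X_i^\star=\X_i^\star$,
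\[
(\uhat_i-\bu_i^\circ)(\x_i^+)\adj=(\I-\Q_i)\F_i,\qquad\bu_i^\circ(\x_i^+)\adj-\X_i^\star=\Q_i\F_i .
\]
The first identity and $\norm{\uhat_i-\bu_i^\circ}\le\norm{\uhat_i}\le1$ give
\begin{equation}
\norm{\uhat-\bu^\circ}_d^2\le\norm{\F}^2+s\theta .
\label{eq:dist}
\end{equation}
By Lemma~\ref{lem:flat}, the procedure stops at a flat tuple $\bu^{k+1}$ that is no farther from $\bu^\circ$ than $\uhat$ is. The second identity then gives
\[
\norm{\X^{k+1}-\X^\star}\le\norm{\F}+(\norm{\F}^2+s\theta)^{1/2}.
\]
Together with (\ref{eq:FP}), this shows that
\[
\psi_{k+1}\le\norm{\X^{k+1}-\X^\star}^2+\norm{\F}^2\le5\norm{\F}^2+2s\theta .
\]
Now (\ref{eq:iter}) follows from (\ref{eq:F}), because $1380\eta<1/7$. \qed

{\em Proof of Theorem~\ref{thm:main}.} The zero tuple is flat, so every $\bu^k$ is flat, and $\X^\star$ is a flat secant of size $\norm{\X^\star}^2$. By (\ref{eq:upper}), $\norm{\z}^2\le4\norm{\X^\star}^2+3\norm{\e_0}^2+3\norm{\e_1}^2$. Since $s\beta\le\eta$, the recurrence (\ref{eq:iter}) becomes
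\[
\psi_{k+1}\le\tfrac17\psi_k+\tfrac1{100}4^{-k}\norm{\X^\star}^2+82\norm{\e_0}^2+C_1\Xi
\]
for an absolute constant $C_1$. By induction,
\begin{equation}
\psi_k\le4^{-k}\norm{\X^\star}^2+100\norm{\e_0}^2+2C_1\Xi .
\label{eq:psik}
\end{equation}
This proves (\ref{eq:main}), because $\norm{\X^k-\X^\star}^2\le\psi_k$.

Now let $\nu\ge\norm{\e}$ and take $\e_1=\mathbf0$. By (\ref{eq:L}), $\norm{\X^\star}\le2(\norm{\z}+\nu)$. Then (\ref{eq:psik}) and (\ref{eq:F}) give $\norm{\F}^2+s\theta_k\le C\theta_k/\beta$ at iteration $k$. By (\ref{eq:dist}) and Lemma~\ref{lem:flat}, the number of updates is at most $C/\lambda$, which is a constant multiple of $N$. \qed

\subsection{Restricted isometry for random encoders}

Besides Wick's formula, we use three standard facts~\cite{AT,Vershynin}.
\begin{itemize}
\item[(G1)] (Sudakov--Fernique.) If two separable Gaussian processes $U,V$ have the same mean function, and $\EE(U_t-U_{t'})^2\le\EE(V_t-V_{t'})^2$ for all $t,t'$, then $\EE\sup U\le\EE\sup V$.
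\item[(G2)] An $\ell$-Lipschitz real function of a standard complex Gaussian vector exceeds its mean by more than $t$ with probability at most $e^{-t^2/\ell^2}$.
\item[(G3)] An $a\times b$ standard complex Gaussian matrix satisfies $(\EE\norm{\G}\op^p)^{1/p}\le C(\sqrt a+\sqrt b+\sqrt p)$ for $p\ge1$.
\end{itemize}
Put $\delta^2=\beta(s+\log K)$ and assume that $\delta\le1$. If the messages were known, the measurements would be linear in the channels. We first study this linear problem, with three copies of each user, and then reduce the general problem to it. Define $\T:(\CC^K)^{3s}\to\CC^L$ by
\[
\T\h=\sum_{i=1}^s\sum_{j=0}^2\g_{ij}\odot\B_i\h_{ij},
\]
where the $\g_{ij}\in\CC^L$ are independent standard complex Gaussian vectors, independent of $\bPhi$.

\begin{LEMM}[Known messages]
\label{lem:T}
Let $\T'$ be an independent copy of $\T$. Then
\[
\EE\norm{(\T')\adj\T}\op\le C\delta,\qquad\EE\norm{\T}\op^2\le1+C\delta .
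\]
\end{LEMM}
{\em Proof.} Index the $3s$ pairs $(i,j)$ by a single letter $a$, and write $\bb_{al}=\bb_{il}$ and $\M_l^{aa'}=\bb_{al}\bb_{a'l}\adj$. The $(a,a')$ block of $\Y=(\T')\adj\T$ is $\sum_l\overline{g'_{al}}\,g_{a'l}\,\M_l^{aa'}$.

Expand $\mathrm{tr}(\Y\Y\adj)^p$ over indices $a_1,\dots,a_{2p}$ and $l_1,\dots,l_{2p}$, with $a_{2p+1}=a_1$. An odd position $t$ carries the scalar $\overline{g'_{a_tl_t}}\,g_{a_{t+1}l_t}$, and an even position carries $\overline{g_{a_tl_t}}\,g'_{a_{t+1}l_t}$. Wick's formula sums over two perfect matchings $\pi,\pi'$ of the odd positions with the even ones, one for $g$ and one for $g'$. Matched variables must have equal indices, so
\begin{equation}
\EE\,\mathrm{tr}(\Y\Y\adj)^p=\sum_{\pi,\pi'}\ \sum_{a_1,\dots,a_{2p}}I_{\pi,\pi'}(a)\ \mathrm{tr}\sum_{l\sim(\pi,\pi')}\ \prod_{t=1}^{2p}\M_{l_t}^{a_ta_{t+1}} .
\label{eq:wick}
\end{equation}
Here $I_{\pi,\pi'}(a)\in\{0,1\}$ records the constraints on the $a_t$ and does not depend on $K$, $L$ or the $\B_i$. The notation $l\sim(\pi,\pi')$ means that $l_t$ is constant on each connected component of $\pi\cup\pi'$. Let $b$ be the number of components. Each has at least two elements.

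We claim that the innermost sum has operator norm at most $\beta^{2p-b}$. Attach to each component its own tensor factor $\CC^{L+1}$, with orthonormal basis $\f_0,\dots,\f_L$. Suppressing superscripts, replace the factor at position $t$ by
\[
\sum_l\M_l\otimes\f_0\f_l\adj,\qquad\sum_l\M_l\otimes\f_l\f_l\adj,\qquad\text{or}\qquad\sum_l\M_l\otimes\f_l\f_0\adj,
\]
according as $t$ is the first, an intermediate, or the last element of its component. Each of these acts as the identity on the tensor factors of the other components. The product of the $2p$ operators equals the innermost sum, tensored with one copy of $\f_0\f_0\adj$ per component.

Since $\sum_l\bb_{al}\bb_{al}\adj=\I$, both $\sum_l\M_l\M_l\adj$ and $\sum_l\M_l\adj\M_l$ are at most $\beta\I$. Also $\norm{\M_l}\op\le\beta$. So the three operators have norms at most $\sqrt\beta$, $\beta$ and $\sqrt\beta$. A component of size $m$ contributes at most $\beta^{m-1}$, and the claim follows.

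Let $n=\lfloor1/\beta\rfloor\ge1/(2\beta)$. By the claim, each trace in (\ref{eq:wick}) has modulus at most $Kn^{b-2p}$. In the special case $K=1$, $L=n$, $\bb_{al}=n^{-1/2}$, the same trace equals $n^{b-2p}$. In that case $\Y$ is $\Y_0=(\G')\adj\G/n$, where $\G,\G'$ are independent $n\times3s$ standard complex Gaussian matrices. Hence
\[
\EE\norm{\Y}\op^{2p}\le K\,\EE\,\mathrm{tr}(\Y_0\Y_0\adj)^p\le3sK\,\EE\norm{\Y_0}\op^{2p}.
\]
Given $\G'$, only the projection of $\G$ onto the range of $\G'$ matters, and this range has dimension at most $3s$. Two applications of (G3) give
\[
(\EE\norm{\Y_0}\op^{2p})^{1/(2p)}\le C(\sqrt n+\sqrt{s+p})\sqrt{s+p}\,/n .
\]
Taking $p=\lceil\log(3sK)\rceil$ proves the first bound.

For the second, note that $\T_\pm=(\T\pm\T')/\sqrt2$ are independent copies of $\T$, and that $\T\adj\T-(\T')\adj\T'=\T_+\adj\T_-+\T_-\adj\T_+$. Since $\EE(\T')\adj\T'=\I$, Jensen's inequality gives $\EE\norm{\T\adj\T-\I}\op\le2\EE\norm{\Y}\op$. \qed

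The next lemma shows that letting the messages vary costs little more than the overlap $\omega$.

\begin{LEMM}[Unknown messages]
\label{lem:comp}
Let $\cR\subset\CC^L$ be a fixed nonempty set of vectors of norm at most $\rho$, and let $0<\tau\le1$. Then
\[
\EE\sup_{\br\in\cR,\ \Z\in\cZ,\ \norm{\Z}\le1}\Big\{\ip{\br}{\bPhi\Z}-\sqrt{32N/\tau}\;\omega(\br,\Z)\Big\}
\le\sqrt{1+\tau}\;\EE\sup_{\br\in\cR}\norm{\T\adj\br}+\rho\sqrt{32s\beta/\tau}.
\]
\end{LEMM}
{\em Proof.} Write $\Z_i=\sum_{j=0}^2\h_{ij}\bv_{ij}\adj$, where $\bv_{i0}=\bv_i$ and the vectors $\bv_{i0},\bv_{i1},\bv_{i2}$ are orthonormal. (If $N<3$, keep only the first $N$ terms.) Then $\norm{\h}=\norm{\Z}\le1$. We index the supremum by $\br$ and by such representations. Put
\[
\p_{ij}=\D_\br\adj\B_i\h_{ij},\qquad\m_{ij}=\norm{\p_{ij}}\,\bv_{ij}.
\]
With further independent standard complex Gaussian vectors $\n_{ij}\in\CC^N$, consider the centered processes
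\begin{eqnarray*}
U&=&\ip{\br}{\bPhi\Z}=\sum_i\Big\langle\A_i,\sum_j\p_{ij}\bv_{ij}\adj\Big\rangle,\\
V&=&\sqrt{1+\tau}\sum_{i,j}\ip{\overline{\g_{ij}}}{\p_{ij}}+\frac4{\sqrt\tau}\sum_{i}\sum_{j\ge1}\ip{\n_{ij}}{\m_{ij}} .
\end{eqnarray*}
To compare their increments, fix $i$, drop it from the notation, and mark a second index with primes. We have $\bv_0=\bv_0'$, and for $j\ge1$,
\[
\norm{\p_j'}\norm{\bv_j-\bv_j'}\le\big|\norm{\m_j'}-\norm{\m_j}\big|+\norm{\m_j-\m_j'}\le2\norm{\m_j-\m_j'} .
\]
Therefore
\[
\Big\|\sum_j\p_j\bv_j\adj-\sum_j\p_j'(\bv_j')\adj\Big\|\le\Big(\sum_j\norm{\p_j-\p_j'}^2\Big)^{1/2}+2\sum_{j\ge1}\norm{\m_j-\m_j'} .
\]
The square of the right side is at most $(1+\tau)\sum_j\norm{\p_j-\p_j'}^2+(16/\tau)\sum_{j\ge1}\norm{\m_j-\m_j'}^2$. Summing over $i$ shows that the increments of $V$ dominate those of $U$. The term $\omega(\br,\Z)$ is deterministic, so by (G1) we may replace $U$ by $V$ in the supremum.

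The first sum in $V$ equals $\ip{\br}{\T\h}$, which is at most $\norm{\T\adj\br}$. For the second, note that
\[
\sum_i\sum_{j\ge1}\norm{\p_{ij}}\le\sqrt2\,\omega(\br,\Z),\qquad\sum_{i,j}\norm{\p_{ij}}^2\le\beta\rho^2 .
\]
Writing $\norm{\n_{ij}}=\sqrt N+(\norm{\n_{ij}}-\sqrt N)$, we obtain
\[
\sum_i\sum_{j\ge1}\ip{\n_{ij}}{\m_{ij}}\le\sqrt{2N}\,\omega(\br,\Z)+\rho\sqrt\beta\,\Big(\sum_i\sum_{j\ge1}(\norm{\n_{ij}}-\sqrt N)^2\Big)^{1/2}.
\]
Finally, $\EE(\norm{\n_{ij}}-\sqrt N)^2\le\EE(\norm{\n_{ij}}^2-N)^2/N=1$, so the last term has mean at most $\rho\sqrt{2s\beta}$. Multiplying by $4/\sqrt\tau$ completes the proof. \qed

{\em Proof of Theorem~\ref{thm:rip}.} Throughout, we take $c_0$, and hence $\delta$, sufficiently small. By the Cauchy--Schwarz inequality, the linear map $\A\mapsto\bPhi\Z$ is $\sqrt\beta$-Lipschitz whenever $\norm{\Z}\le1$.

For (\ref{eq:U}), apply Lemma~\ref{lem:comp} to the unit ball with $\tau=\eta$. By Lemma~\ref{lem:T}, the supremum has mean at most
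\[
\sqrt{1+\eta}\,(1+C\delta)+\delta\sqrt{32/\eta}\le1+3\eta/4 .
\]
It is a $\sqrt\beta$-Lipschitz function of $\A$. By (G2), it exceeds $1+\eta$ with probability at most $e^{-\eta^2/(16\beta)}$. Outside this event, (\ref{eq:U}) holds by homogeneity in $\br$ and in $\Z$.

For (\ref{eq:L}), let $\cS$ be the set of flat secants of size at most one. It lies in the unit ball of $\cZ$. Lemma~\ref{lem:comp} with $\tau=1$, together with Lemma~\ref{lem:basic}, gives
\begin{equation}
\EE\sup_{\br\in\cR,\ \E\in\cS}\ip{\br}{\bPhi\E}\le\sqrt2\,\EE\sup_{\br\in\cR}\norm{\T\adj\br}+\zeta\rho,
\label{eq:flatcomp}
\end{equation}
where $\zeta=\sqrt{128N\lambda}+\sqrt{32s\beta}\le2\eta^{3/2}+6\delta$. We may assume that $\zeta\le1$ and $\EE\norm{\T}\op\le\sqrt2$.

Let $\T'$ and $\bPhi'$ be independent copies of $\T$ and $\bPhi$. We apply (\ref{eq:flatcomp}) three times: to the unit ball, to the image of the unit ball under $\T'$, and to the set $\bPhi'\cS$. In the last two cases we first condition on the copy. With Lemma~\ref{lem:T}, this gives in turn
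\begin{eqnarray*}
\EE\sup_{\E\in\cS}\norm{\bPhi\E}&\le&3,\\
\EE\sup_{\E\in\cS}\norm{(\T')\adj\bPhi\E}&\le&\sqrt2\,\EE\norm{\T\adj\T'}\op+\sqrt2\,\zeta\ \le\ C\delta+\sqrt2\,\zeta,\\
\EE\sup_{\E,\E'\in\cS}\ip{\bPhi'\E'}{\bPhi\E}&\le&\sqrt2\,\EE\sup_{\E'\in\cS}\norm{\T\adj\bPhi'\E'}+3\zeta\ \le\ C\delta+5\zeta .
\end{eqnarray*}
Let $f=\sup_{\E\in\cS}(\norm{\E}^2-\norm{\bPhi\E}^2)$. The operators $\bPhi_\pm=(\bPhi'\pm\bPhi)/\sqrt2$ are independent copies of $\bPhi$, and $\norm{\E}^2=\EE\norm{\bPhi'\E}^2$. By Jensen's inequality,
\[
\EE f\le\EE\sup_{\E\in\cS}\big(\norm{\bPhi'\E}^2-\norm{\bPhi\E}^2\big)=2\,\EE\sup_{\E\in\cS}\ip{\bPhi_+\E}{\bPhi_-\E}\le C\delta+20\eta^{3/2}\le\eta/2,
\]
where we used $20\eta^{3/2}=\eta/5$. Since $\mathbf0\in\cS$ and $\norm{\E}\le1$ on $\cS$, the value of $f$ does not change if $\norm{\bPhi\E}$ is replaced by $\min\{\norm{\bPhi\E},1\}$. Hence $f$ is $2\sqrt\beta$-Lipschitz. By (G2), $f\le\eta$ except with probability $e^{-\eta^2/(16\beta)}$. Rescaling $\h$ and $\y$ gives (\ref{eq:L}). \qed

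\section{Applications}
\label{sec:app}

We now apply these results to three settings from multiuser communication, and show that the rate (\ref{eq:rate}) cannot be improved. Unless stated otherwise, we work in the Fourier case.

\subsection{Recovery at a constant rate}

In Rayleigh fading, the channel directions are independent and uniform on the unit sphere. A single spectrum then has peaks, but these average out over the users in (\ref{eq:mu}).

\begin{CORO}[FLIP for random channels]
\label{cor:ray}
Let the $\bu_i^\star$ be independent and uniform on the unit sphere of $\CC^K$, and fix arbitrary messages. If $L\ge C(s+\log L)(K+N)$, then the conclusion of Theorem~\ref{thm:vanilla} holds with probability at least $1-3/L$. In particular, when $s\ge\log L$, it suffices that $L\ge 2Cs(K+N)$.
\end{CORO}
{\em Proof.} The variable $Y_{il}=L|\bb_{il}\adj\bu_i^\star|^2$ has moments $\EE Y_{il}^j=K^jj!\,(K-1)!/(K-1+j)!\le j!$, so $\EE e^{Y_{il}/2}\le2$. Hence $\sum_iY_{il}$ exceeds $t$ with probability at most $2^se^{-t/2}$. A union bound over $l$ gives $\mu^2s\le2s+4\log L$ with probability at least $1-1/L$. Now apply Theorem~\ref{thm:vanilla}. \qed

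To state the lower bounds, call $\bPhi$ {\em $D$-stable} at $\X^\star$ if $\norm{\X-\X^\star}\le D\norm{\bPhi(\X-\X^\star)}$ for all rank-one tuples $\X$ near $\X^\star$. This is necessary for any decoder to have error at most $D\nu/2$ on a neighborhood of $\X^\star$. Indeed, the data $\bPhi\X$ are consistent with both $\X$ and $\X^\star$ at noise level $\nu=\norm{\bPhi(\X-\X^\star)}$.

\begin{PROP}[Necessity]
\label{prop:lower}
Fix $D\ge1$ and suppose that no user is silent.
\begin{enumerate}
\item If $L<s(K+N-1)$, then $\bPhi$ is not $D$-stable.
\item There is a constant $c_D>0$ such that, for all large $K$ and $K\le L\le c_DK\log K$, the operator $\bPhi$ fails to be $D$-stable with probability at least $1/2$.
\item Let $K$ divide $L$ and let $m$ divide $K$. There are (non-Fourier) matrices $\B_i$ with $\beta=K/L$, and channels with $\mu^2=m$, for which $\bPhi$ is not $D$-stable unless $L\ge\mu^2sN$.
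\end{enumerate}
\end{PROP}
{\em Proof.} (1) Near $\X^\star$, the rank-one tuples form a complex manifold of dimension $s(K+N-1)$. So $\bPhi$ annihilates a nonzero tangent vector. Along a curve with that tangent, $\norm{\bPhi(\X-\X^\star)}=o(\norm{\X-\X^\star})$.

(2) Let $\g=\overline{\A_1\bv_1}$. Adding a multiple of $\h\bv_1\adj$ to $\X_1^\star$ keeps its rank at most one. It therefore suffices to find a unit vector $\h$ with $\norm{\g\odot\B_1\h}<1/D$.

Put $\varepsilon=1/(9D^2)$ and $J=\lceil L/(\varepsilon K)\rceil$. Choose $\lfloor\varepsilon K/5\rfloor$ disjoint windows of $2J+1\le5L/(\varepsilon K)$ consecutive frequencies. Call a window {\em quiet} if $|g_l|^2\le\varepsilon$ throughout it. The windows are quiet independently, each with probability at most $1/2$ and at least $(\varepsilon/2)^{2J+1}$. The latter is at least $K^{-1/2}$ if $c_D$ is small. So a quiet window exists with probability tending to one.

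Let $l$ be the center of the first quiet window, and take $\h=\bb_{1l}/\norm{\bb_{1l}}$. For $1\le|j|\le L/2$, with indices modulo $L$,
\[
|(\B_1\h)_{l+j}|^2=\frac{\sin^2(\pi Kj/L)}{KL\sin^2(\pi j/L)}\le\frac L{4Kj^2}.
\]
Thus $\B_1\h$ has energy at most $\varepsilon/2$ outside the window. Given $l$, every $|g_{l'}|^2$ has conditional mean at most $2$. So $\norm{\g\odot\B_1\h}^2$ has conditional mean at most $2\varepsilon$. By Markov's inequality, it is at most $8\varepsilon<1/D^2$ with conditional probability at least $3/4$.

(3) Let the columns of each $\B_i$ be the normalized indicators of the same $K$ disjoint bands of $L/K$ frequencies. Let every $\bu_i^\star$ be the normalized indicator of the first $K/m$ coordinates. Then $\mu^2=m$. With these channels fixed, the linear map from the $sN$ message coordinates to the samples has rank at most $L/m$. It has a nontrivial kernel if $L<msN$. \qed

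In particular, in the Fourier case with bounded $\mu$, the rate (\ref{eq:rate}) is optimal for stable recovery up to a constant factor, for every number of users.

\subsection{Signals in Gaussian noise}

When the noise is random, the squared error scales with the number of unknowns and not with the number of samples.

\begin{CORO}[FLIP in Gaussian noise]
Assume (\ref{eq:rate}). Let $\e/\sigma$ be a standard complex Gaussian vector independent of $\bPhi$, and run FLIP with $\nu^2=2L\sigma^2$. With probability at least $1-2e^{-cL/K}$, we have $\norm{\X^k-\X^\star}\le2^{-k}\norm{\X^\star}+C\sqrt\Xi$ for all $k$, where
\[
\EE\,\Xi\le C\sigma^2s(K+N).
\]
\end{CORO}
{\em Proof.} Take $\e_1=\e$ in Theorem~\ref{thm:main}. The matrix $\D_\e\B_i/\sigma$ is distributed as one block of $\T$, so $\EE\norm{\D_\e\B_i}\op^2\le C\sigma^2$ by Lemma~\ref{lem:T}. The matrix $\B_i\adj\D_\e$ has the same operator norm and has rank at most $K$. Conditioning on $\e$ and using (G3) gives $\EE\norm{\B_i\adj\D_\e\A_i}\op^2\le C\sigma^2(K+N)$. Finally, $s\beta(\EE\norm{\e}^2+\nu^2)=3\sigma^2sK$. \qed

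\subsection{Sporadic users}

Suppose that $S$ users are registered, but that an unknown set of at most $s$ of them transmit. We compute $\uhat_i$ for all $S$ users and keep the $s$ vectors that attain the largest values of (\ref{eq:eig}). The others are set to zero before $\x^{k+1}$ is formed.

\begin{CORO}[FLIP for sporadic users]
Let $\mu^2=L\Lambda(\bu^\star)/s$. The conclusion of Theorem~\ref{thm:vanilla} holds for this variant of FLIP provided that
\[
L\ge C\big(Ks\log(eS/s)+K\log K+\mu^2sN\big).
\]
\end{CORO}
{\em Proof.} There are at most $(eS/s)^{3s}$ sets of $\min\{3s,S\}$ users. By Theorem~\ref{thm:rip} and a union bound, the penalized RIP holds for all of them with probability at least $1-2e^{-cL/K}$, after decreasing $c$.

The total value of (\ref{eq:eig}) over the retained users is at least the total attained over any $s$ users that include the active ones. Hence (\ref{eq:basic}) still holds. At most $s$ of the $\uhat_i$ are nonzero, so (\ref{eq:dist}) still holds, and (\ref{eq:relax}) leaves the zero vectors unchanged. In each iteration, $\E$ and $\F$ together involve at most $3s$ users. The proofs of Lemma~\ref{lem:iter} and Theorem~\ref{thm:main} therefore apply with $\e_1=\mathbf0$. \qed

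\section{Discussion}

We have shown that a projected gradient method solves blind demixing from a number of samples that is linear in the number of users and optimal up to a constant in the sense of Proposition~\ref{prop:lower}. Treating the secants of all users jointly removes the extra factor of $s$. Recomputing a full projection from the shared residual in every iteration removes the dependence on $\kappa$, since a weak user is found once the stronger ones have been subtracted.

{\bf\em Practical considerations.} The constants in (\ref{eq:params}) were chosen to keep the proofs short, and the resulting $C_0$ is very large. An implementation should treat $\gamma/N$ and $\lambda N$ as tuning parameters. We have not run numerical experiments, and we do not determine the best constant in (\ref{eq:rate}).

{\bf\em Few users.} When $s<\log L$, Corollary~\ref{cor:ray} contains a term $N\log L$ that comes from the peaks of a random spectrum. Proposition~\ref{prop:lower} shows that the factor $\mu^2$ is needed for some channels. It does not show that the factor is needed for these.

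{\bf\em Structured encoders.} Theorem~\ref{thm:main} is deterministic and applies to any encoders with the penalized RIP. Our proof of that property relies on Gaussian comparison. Establishing it for fast encoders, such as randomly signed Hadamard matrices, remains open.

\end{document}
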